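# Optimal Stability Ranges for Rational and Generic Cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simple, simply connected algebraic group in odd characteristic $p$, where $p$ exceeds the Coxeter number $h$ in types $F_4$ and $G_2$. We prove that $H^m(G,M^{(s)})$ is the generic cohomology of $M$ as soon as $s\ge (m+p-2)/(2p-3)$. This is about half the number of Frobenius twists required by Bendel, Nakano and Pillen. As a bound independent of the root system, it gives the optimal range of degrees for every $p$ and every $s\ge1$. For $p>h$ we find the exact stable range of each root system. We also reduce the size of the field needed to realize generic cohomology on a finite Chevalley group.

## 1. Introduction

**1.1.** Let $G$ be a simple, simply connected algebraic group, split over $\mathbb F_p$, and let $M$ be a finite-dimensional rational $G$-module. The Frobenius morphism induces injections
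$$H^m(G,M^{(s)})\longrightarrow H^m(G,M^{(s+1)}).\tag{1.1.1}$$
Cline, Parshall, Scott and van der Kallen [CPSvdK] showed that these are bijective for large $s$. They also showed that the stable value $H^m_{\rm gen}(G,M)$ agrees with $H^m(G(\mathbb F_q),M)$ for large $q=p^r$. Bendel, Nakano and Pillen [BNP3, Theorem 8.1.1] gave bounds that do not involve the root system. For odd $p$ these are
$$s\ge \frac m{p-2},\qquad r\ge\Big\lfloor \frac m{p-2}\Big\rfloor+\lceil\log_p(b(M)+1)\rceil+1,$$
where $b(M)$ measures the weights of $M$. To our knowledge these are still the best general bounds (cf. [Ben, §5], [BNP4, §1.2]). For $p=2$ their condition is $s\ge m$, which is sharp by an example of Stewart [BNP3, Remark 5.2.3]. We therefore take $p$ odd.

More is known in special situations. Strict polynomial functors stabilize after logarithmically many twists [FFSS, Corollary 4.10]. The cohomology of all Frobenius kernels of $SL_2$ is known [AJ], [Ngo]. In type $A$ with $p>h$, work of Friedlander and Parshall and of Kaneda, Shimada, Tezuka and Yagita shows that the cohomology of the first two Frobenius kernels first differs in degree $2p-1$ (see [Ben, §2.6], also for related results of Ngo). The number $2p-3$ is familiar from the cohomology of $G(\mathbb F_q)$ with trivial coefficients [BNP1], [BNP2], [Spr].

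**1.2.** Let $D_G(s)$ be the least $m$ for which (1.1.1) fails to be bijective for some $M$. Our main result (Theorem 6.1.1) is that
$$D_G(s)\ge s(2p-3)-p+3\qquad(s\ge1),$$
with equality for $SL_p$. Here we assume $p>h$ in types $F_4$ and $G_2$, and make no assumption in the other types. For $p>h$ we obtain the exact values:

| Type | $A_n,D_n,E_n$ | $B_n$ | $C_n$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|
| $D_G(s)-s(2p-3)$ | $2$ | $4-2n$ | $0$ | $-4$ | $-2$ |

The hypothesis excludes six pairs $(G,p)$, and it cannot simply be dropped: for $G_2$ with $p=3$ we show that $D_G(s)=2s+1$. For $G_2$ with $p=5$ and for $F_4$ with $p\le11$ we do not decide whether the uniform bound holds. There we prove only $D_G(s)\ge s(p-1)+1$, which still improves on [BNP3].

Following [BNP3], we track the carries that arise when weights are divided by $p$. The new feature is that we do this for $G$-modules, one Frobenius twist at a time. Section 2 sets this up. Section 3 treats the simply laced groups, Section 4 types $B$ and $C$ for $p<h$, and Section 5 all types for $p>h$. Section 6 assembles the main theorem and proves sharpness. Section 7 passes to finite groups and compares our bounds with those of [BNP3].

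**1.3. Notation.** We follow [Jan], with Bourbaki's numbering of simple roots.

1. $k$ is algebraically closed of odd characteristic $p$, and $\sigma=2p-3$.
2. $B=TU$ is the Borel subgroup of the negative roots, $\mathfrak u=\operatorname{Lie}U$, and $X$ is the weight lattice.
3. $\theta$ is the highest root and $\alpha_0$ the highest short root.
4. $d=\sum_{\gamma\in\Phi}\max(\langle\gamma,\alpha_0^\vee\rangle-1,0)$. It equals $1$ in the simply laced types, and $2n-1,3,7,5$ in types $B_n,C_n,F_4,G_2$. We treat $B_2$ as $C_2$.
5. $\nabla(\lambda)$, $\Delta(\lambda)$, $T(\lambda)$ are the induced, Weyl and tilting modules.
6. $S^a=S^a(\mathfrak g^*)$. For good $p$, the module $S^a\otimes\nabla(\nu)$ has a good filtration, with the same multiplicities as in characteristic zero.
7. $|\lambda|=\max\langle\lambda,\beta^\vee\rangle$ over long roots $\beta$, and $b(M)$ is the maximum of $|\lambda|$ over the weights of $M$.
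8. In classical types, $\|\lambda\|=\sum|\lambda_i|$ in the usual coordinates (of sum zero in type $A$).
9. A *gauge* is a $W$-invariant norm that is at most $2$ on every root. Both $|\cdot|$ and $\|\cdot\|$ are gauges.

## 2. $G_1$-cohomology

**2.1. Sections.** We work in the derived category of bounded below complexes of $G$-modules with finite-dimensional cohomology groups. A complex is *built from* a family if, for every $n$, it is a finite iterated extension of members of the family and of complexes concentrated in degrees $\ge n$.

Call $\nabla(\lambda)[-m]$ a *section* of $Y$ if $\operatorname{Ext}^m_G(\Delta(\lambda),Y)\ne0$. As in any highest weight category, $Y$ is built from its sections, and a section of minimal weight can be taken as the first subobject. Conversely, if $Y$ is built from a family, each section of $Y$ is a section of some member.

A section of a module has $m\ge0$, and its weight is at most some dominant weight of the module. So if $S^a\otimes\nabla(\nu)$ has a section of weight $\mu$, then $N(\mu)\le N(\nu)+2a$ for every gauge $N$.

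**2.2.** Let $\Psi=R\Gamma(G_1,-)^{(-1)}$, the right adjoint of the Frobenius twist. Let $C_0$ be the cone of $k\to\Psi k$, and put $C_s=\Psi^sC_0$. The injection (1.1.1) has cokernel $H^m(G,M\otimes C_s)$. Hence **$D_G(s)$ is the least degree in which $C_s$ has cohomology.**

Since $R\Gamma(G,\Psi Y)=R\Gamma(G,Y)$, neither $C_s$ nor $\Psi\nabla(\lambda)$ for $\lambda\ne0$ has a section of weight $0$. By linkage, $\Psi\nabla(\lambda)=0$ unless $\lambda\in W\cdot0+pX$, and its sections have weights $\mu$ with $p\mu\equiv\lambda \pmod{\mathbb Z\Phi}$. Filtering $\Delta(\nu)$ by its weights $\beta$ gives a spectral sequence
$$\bigoplus_\beta H^\bullet(B,\lambda-p\beta)\Rightarrow\operatorname{Ext}^\bullet_G(\Delta(\nu)^{(1)},\nabla(\lambda))=\operatorname{Ext}^\bullet_G(\Delta(\nu),\Psi\nabla(\lambda)),\tag{2.2.1}$$
in which only terms with $p\beta\ge\lambda$ can be nonzero.

**2.3.** We need a standard spectral sequence in the stronger form of a filtration.

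**Proposition 2.3.1.** *For dominant $\lambda$ there is a complex $K(\lambda)$ such that $\Psi\nabla(\lambda)$ has a decreasing filtration with quotients $S^a\otimes K(\lambda)[-2a]$, $a\ge0$. If $\nu$ is a weight of $K(\lambda)^b$, then $p\nu$ is a weight of $\Lambda^b\mathfrak g^*\otimes\nabla(\lambda)$.*

*Proof.* The Hochschild complex $C^\bullet(G_1,\nabla(\lambda))$ is a complex of $G$-modules representing $(\Psi\nabla(\lambda))^{(1)}$. Filter it by powers of the augmentation ideal. By [Jan, I.9.14, I.9.20], the rows of the $E_1$-page are $(S^a)^{(1)}\otimes C^\bullet(\mathfrak g,\nabla(\lambda))[-2a]$, where the second factor is the Lie algebra cochain complex. By décalage [Del, 1.3.4] there is a $G$-stable filtration whose quotients are quasi-isomorphic to these rows.

Now apply the Frobenius contraction of Gros and Kaneda, in Donkin's form $\Theta=\operatorname{Hom}_{G_1}(\mathrm{St},\mathrm{St}\otimes-)^{(-1)}$ [GK]. It is exact and satisfies
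$$\Theta k=k,\qquad \Theta(Y^{(1)}\otimes Z)=Y\otimes\Theta Z,\qquad \dim(\Theta Z)_\nu=\dim Z_{p\nu}.$$
Take $K(\lambda)=\Theta C^\bullet(\mathfrak g,\nabla(\lambda))$. ∎

**Lemma 2.3.2.** *Let $Y$ have a decreasing filtration with quotients $S^a\otimes K[-2a]$. Suppose that $\nabla(\nu)[-b]$ is a section of $K$ but not of $Y$. Then there are $a\ge1$ and a section $\nabla(\nu')[-b']$ of $K$ such that $b\ge b'+2a-1$ and $S^a\otimes\nabla(\nu')$ has a section of weight $\nu$. In particular, the sections of $K$ of least degree are sections of $Y$.*

*Proof.* Let $Y_1$ be the first step of the filtration. The connecting map $\operatorname{Ext}^b_G(\Delta(\nu),K)\to\operatorname{Ext}^{b+1}_G(\Delta(\nu),Y_1)$ is nonzero, and $Y_1$ is built from the complexes $S^a\otimes\nabla(\nu')[-b'-2a]$ with $a\ge1$. ∎

**2.4. Weight calculations.** Call $(\nu,b)$ a *carry* of $\lambda$ if $\nabla(\nu)[-b]$ is a section of $K(\lambda)$. Then $p\nu\le\lambda+\psi$, where $\psi$ is a sum of at most $b$ distinct roots. So for every dominant coweight $\eta$ and every gauge $N$,
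$$p\langle\nu,\eta\rangle\le\langle\lambda,\eta\rangle+b+\sum_{\gamma\in\Phi}\max(\langle\gamma,\eta\rangle-1,0),\tag{2.4.1}$$
$$pN(\nu)\le N(\lambda)+2b.\tag{2.4.2}$$
In particular,
$$b+|\lambda|\ge p|\nu|-1,\tag{2.4.3}$$
$$b+N(\lambda)\ge\sigma+N(\nu)\quad\text{if }N(\lambda)\ge2\text{ and }N(\nu)\ge4.\tag{2.4.4}$$

Let $\phi$ be a function on dominant weights with $\phi(0)=0$. Define $\hat\phi(\mu)$ to be the minimum of $\phi(\nu)+2a$ over all $(\nu,a)$ such that $S^a\otimes\nabla(\nu)$ has a section of weight $\mu$.

**Lemma 2.4.1.** *Fix a lattice $X'$ between $\mathbb Z\Phi$ and $X$, and consider only weights in $X'$. Suppose that every carry of $0$ satisfies $b\ge\phi(\nu)$, and that every carry of every $\lambda\ne0$ satisfies*
$$\hat\phi(\lambda)+b\ge\tau+\phi(\nu).$$
*Then the sections $\nabla(\mu)[-m]$ of $\Psi\nabla(\lambda)$, $\lambda\ne0$, satisfy $m\ge\tau+\hat\phi(\mu)-\hat\phi(\lambda)$, and those of $C_s$ satisfy $m\ge s\tau+\hat\phi(\mu)$. If $\phi$ is a gauge, then $\hat\phi=\phi$, and only carries with $\lambda,\nu\ne0$ need be checked.*

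*Proof.* Use Proposition 2.3.1 and induction on $s$. For a gauge, (2.4.2) handles $\lambda=0$. If $\lambda\ne0$, Lemma 2.3.2 shows that a carry of weight $0$ is preceded by one of nonzero weight and smaller degree. ∎

If $p\nmid[X:\mathbb Z\Phi]$, all sections of $C_s$ have weights in $\mathbb Z\Phi$.

## 3. First estimates

**3.1.** The case $\epsilon=1$ below recovers the stability bound of [BNP3].

**Proposition 3.1.1.** *Let $(X',\epsilon)=(X,1)$, or let $\Phi$ be simply laced and $(X',\epsilon)=(\mathbb Z\Phi,2)$. Put $\tau=\epsilon(p-1)-1$, and let $\lambda\ne0$ and $\mu$ lie in $X'$. A section $\nabla(\mu)[-m]$ of $\Psi^s\nabla(\lambda)$ has $m\ge s\tau+|\mu|-|\lambda|$. One of $C_s$ has $m\ge s\tau+|\mu|\ge s\tau+\epsilon$.*

*Proof.* A nonzero $\nu\in X'$ has $|\nu|\ge\epsilon$, so (2.4.3) gives $b+|\lambda|\ge\tau+|\nu|$. Apply Lemma 2.4.1. ∎

**3.2. Simply laced groups.**

**Proposition 3.2.1.** *Let $\Phi$ be simply laced and $s\ge1$. Then $D_G(s)\ge(s-1)\sigma+p$. If $p\nmid[X:\mathbb Z\Phi]$, then $D_G(s)\ge s\sigma+2$.*

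*Proof.* The second claim follows from Proposition 3.1.1. Two cases remain.

Let $G=E_6$ and $p=3$. Only sections of $C_{s-1}$ with weight $\lambda\in\mathbb Z\Phi$ survive under $\Psi$, and these have degree at least $(s-1)\sigma+|\lambda|$. A carry $(\nu,b)$ of least degree has $\nu\ne0$. Then $b+|\lambda|\ge3$, because $|\lambda|\ge2$, and $|\lambda|\ge3$ if $b=0$.

Let $G=SL_n$ with $p\mid n$. Let $X'$ consist of the weights whose class in $X/\mathbb Z\Phi$ is divisible by $p$ and has $p$-power order. Only these sections of $C_{s-1}$ survive under $\Psi$. If a dominant $\nu\in X'$ is not in $\mathbb Z\Phi$, then $p^2\mid n$ and $\nu\ge\omega_j$ with $p\le j\le n-p$. Thus $\|\nu\|\ge2j(n-j)/n\ge4$. So every nonzero dominant $\nu\in X'$ equals $\theta$ or has $\|\nu\|\ge4$.

By (2.4.3) and (2.4.4), Lemma 2.4.1 applies with $\phi=\|\cdot\|$ and $\tau=\sigma$. In the last step any carry $\nu\ne0$ has $\|\nu\|\ge2(n-1)/n$, so (2.4.2) gives $b+\|\lambda\|\ge p(n-1)/n+1\ge p$. ∎

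**3.3. Types $F_4$ and $G_2$ in small characteristic.**

**Proposition 3.3.1.** *In type $F_4$, and in type $G_2$ with $p\le5$, Lemma 2.4.1 applies with $\phi=|\cdot|$ and $\tau=p-1$. Hence $D_G(s)\ge s(p-1)+1$.*

*Proof.* By (2.4.3), we need only exclude a carry $(\alpha_0,b)$ with $b+|\lambda|=p-1$. In type $F_4$, apply (2.4.2) to the gauge given on dominant weights by $\langle\lambda,\alpha_0^\vee\rangle\le2|\lambda|$.

In type $G_2$ such a carry has $b\ge1$. For $p=5$, none of the five nonzero dominant weights with $|\lambda|\le3$ is linked to $0$. For $p=3$ we must have $\lambda=\omega_1$ and $b=1$, and this carry has least degree.

Apply (2.2.1) with $p=3$, $\nu=\omega_1$ and $\lambda=\omega_1$ or $\theta$. Only $\beta=\omega_1$ and $\beta=\alpha_1+\alpha_2$ occur. By [Jan, II.5.4] the first contributes nothing. For the second, $\lambda-3\beta$ equals $s_2s_1\cdot0$ and $s_2\cdot0$ respectively. Hence
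$$R\!\operatorname{Hom}_G(\Delta(\omega_1)^{(1)},\nabla(\omega_1))=k[-2],\qquad R\!\operatorname{Hom}_G(\Delta(\omega_1)^{(1)},\nabla(\theta))=k[-1].\tag{3.3.1}$$
The first formula and Lemma 2.3.2 exclude $b=1$. ∎

## 4. Types $B$ and $C$

**4.1. Reduction to a Levi subgroup.** In this section dominant weights are partitions. Put $\lambda'=(\lambda_2,\lambda_3,\dots)$ and $\lambda''=(\lambda_3,\dots)$. Let $P\supset B$ be the parabolic subgroup of $SO_{2n+1}$ or $Sp_{2n}$ with Levi factor $GL_1\times G'$, and let $V'$ be the natural $G'$-module.

Let $\lambda\ne0$, $j=p-\lambda_1$ and $i\in\{1,2\}$. The $GL_1$-weights of $H^\bullet(U_P,k)$ are nonnegative, so only the top $GL_1$-weight space of $\Delta(1^i)$ contributes to $P$-cohomology. This gives a spectral sequence
$$\operatorname{Ext}^\bullet_{G'}\big(\Delta(1^{i-1})^{(1)},H^\bullet(U_P,k)_j\otimes\nabla(\lambda')\big)\Rightarrow\operatorname{Ext}^\bullet_G(\Delta(1^i)^{(1)},\nabla(\lambda)).\tag{4.1.1}$$
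Since $j<p$, the group $H^\bullet(U_P,k)_j$ is Lie algebra cohomology [Jan, I.9.14].

In the orthogonal case it is $\Lambda^jV'$ in degree $j$. In the symplectic case it is the cohomology of the map $\Lambda^{j-2}V'\to\Lambda^jV'$ given by the symplectic form, placed in degrees $j-1$ and $j$. On weight spaces this map is an inclusion matrix of $t$-subsets in $(t+1)$-subsets with $t+1<p$. It is therefore injective for $j\le n$, by [Wil]. For $n<j<p$ the Lefschetz decomposition holds, and the kernel is $\nabla(1^{2n-j})$.

**4.2. Type $C$.**

**Proposition 4.2.1.** *In type $C_n$ with $p<2n$, one has $D_G(s)\ge s\sigma+1$.*

*Proof.* Apply Lemma 2.4.1 with $X'=\mathbb Z\Phi$, $\tau=\sigma$ and $\phi(\lambda)=\max(\|\lambda\|-1,\lambda_1)$, so that $\hat\phi=\phi$. The condition on carries of $0$ follows from (2.4.2). Carries with $\nu\ne0,\alpha_0$ satisfy the hypothesis, by (2.4.3) if $\nu$ has one row and by (2.4.4) otherwise. By Lemma 2.3.2 it remains to show, for $\lambda\ne0$, that
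$$\operatorname{Ext}^b_G(\Delta(1^2)^{(1)},\nabla(\lambda))\ne0\quad\Longrightarrow\quad b+\phi(\lambda)\ge2p-2.$$

By (4.1.1), some section of weight $\mu$ of $H^\bullet(U_P,k)_j\otimes\nabla(\lambda')$ has nonzero Ext with $V'^{(1)}$. The action of the centre shows that $\mu\ne0$, so (4.1.1) applies again, to $G'$. We obtain $\delta_1,\delta_2\in\{0,1\}$ with
$$b\ge(p-\lambda_1-\delta_1)+(p-\mu_1-\delta_2),\qquad \mu_1\le\lambda_2+1,\qquad\|\mu\|\le\|\lambda'\|+j.$$
Here $\delta_1=1$ forces $\lambda_1\le p-n-1$, and $\delta_2=1$ forces $\mu_1\le p-n$ and $\mu'=(1^{2n-2-p+\mu_1})$.

Suppose that $b+\phi(\lambda)<2p-2$. Then $\|\lambda''\|\le1$. By linkage, up to order and signs modulo $p$, the pair $(\lambda_1+n,\lambda_2+n-1)$ equals $(n,n-1)$ if $\lambda''=0$, and $(n,n-2)$ otherwise.

If $\delta_1=1$, then $n+1\le\lambda_1+n\le p-1$. This is compatible with linkage only for $p=2n-1$ and $\lambda=(1,1,1)$, which is not in $\mathbb Z\Phi$.

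So $\delta_1=0$. It follows that $\delta_2=1$, $\lambda''=0$ and $\mu_1=\lambda_2+1\ge2$. Now $n\le\lambda_2+n-1\le p-2$, so linkage gives $\lambda_2=1$ and then $j\in\{1,2n-p-1\}$. But $\mu=(2,1^{2n-p})$ has size greater than $j+1$, a contradiction. ∎

**4.3. Type $B$.** Let $V$ be the natural module, of dimension $d+2$. In characteristic zero each simple $SO(V)$-module has two extensions to $O(V)$. They are labelled by $\lambda$ and by the partition obtained by replacing the length $c$ of its first column with $d+2-c$. One label has even size and the other odd size.

**Lemma 4.3.1.** *Let $\nabla(\lambda)$ be a section of $S^a\otimes\nabla(\nu)$, and let $\tilde\lambda$ be the label with $\|\tilde\lambda\|\equiv\|\nu\|\pmod 2$. Then $a\ge\lambda_1-\nu_1$ and $2a\ge\|\tilde\lambda\|-\|\nu\|$. If $\|\nu\|\le1$, then*
$$2a\ge\|\tilde\lambda\|+\tilde\lambda_1-\tilde\lambda_2-2\|\nu\|.$$

*Proof.* The first inequality is clear from weights. The $O(V)$-module labelled $\tilde\lambda$ occurs in some Schur module $S_\xi V\subset S^a(\Lambda^2V)\otimes S_\nu V$, which forces $\xi\supset\tilde\lambda$ [How]. If $\|\nu\|\le1$, then $\xi$ has exactly $\|\nu\|$ columns of odd length. So all but at most $\|\nu\|$ of the columns of length one in $\tilde\lambda$ are longer in $\xi$. ∎

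**Lemma 4.3.2.** *If $\lambda\ne0$ and $\|\nu\|=c\ge3$, then (2.4.1) and (2.4.2) imply $b+\|\lambda\|\ge3p-6+c$.*

*Proof.* They give $b+\|\lambda\|\ge pc-\binom c2$ and $b+\|\lambda\|\ge\lceil(pc+1)/2\rceil$. The first bound suffices if $c=3$ or $c\le2p-4$. The second suffices if $(p-2)(c-6)\ge-2$. These conditions cover all cases. ∎

By (4.1.1), if $\lambda\ne0$ and $\operatorname{Ext}^b_G(V^{(1)},\nabla(\lambda))\ne0$, then $b=p-\lambda_1$ and
$$\text{the labels of $\lambda$ are }(p-b,1^b)\text{ and }(p-b,1^{d-b}).\tag{4.3.1}$$
If $\nabla(\lambda)$ is also a section of $S^a\otimes V$, then Lemma 4.3.1 gives
$$2a+b\ge\sigma.\tag{4.3.2}$$

**Lemma 4.3.3.** *Let $p\le d$, and let $\nabla(\lambda)$, $\lambda\ne0$, be a section of $S^a\otimes V$. If $\operatorname{Ext}^b_G(\Delta(\theta)^{(1)},\nabla(\lambda))\ne0$, then $2a+b\ge4p-5-d$.*

*Proof.* Let $\tilde\lambda$ be the odd label.

*Case 1: $\lambda_2\ge2$.* A weight of $H^\bullet(U,k)$ is a sum of distinct positive roots plus $p$ times a sum of positive roots [Jan, I.9.14]. Suppose that $p\beta-\lambda$ has this form, for a weight $\beta$ of $\Delta(\theta)$. Its first coordinate is less than $p$, so the second sum does not involve that coordinate. Its second coordinate is then at least $-1$. This forces $\beta=\theta$, and the second sum does not involve the second coordinate either.

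Compute $H^b(B,\lambda-p\theta)$ through the parabolic subgroup with Levi factor $GL(E)\times SO(V'')$, where $\dim E=2$. By the above, only the untwisted exterior algebra on $(E\otimes V'')\oplus\Lambda^2E$ contributes, and this algebra has a good filtration. Hence $b\ge2p-1-\lambda_1-\lambda_2$. Moreover, in characteristic zero $S^{\lambda_1-\lambda_2}E\otimes[\xi]$ occurs in $\Lambda^j(E\otimes V'')$, for a label $\xi$ of $\lambda''$ and some $j\equiv\lambda_1+\lambda_2\pmod2$.

By skew $(O,\mathfrak{so}_4)$ duality [How, §3.8], $\xi$ has at most two columns, whose lengths differ by $\lambda_1-\lambda_2$. Since $\|\xi\|\equiv j\pmod 2$, the other label of $\lambda''$ is $\tilde\lambda''$. Thus $\|\tilde\lambda''\|+\lambda_1-\lambda_2=d-2$. Lemma 4.3.1 now gives $2a+b\ge2p-5+d\ge4p-5-d$.

*Case 2: $\lambda_2\le1$.* Write $\tilde\lambda=(\lambda_1,1^c)$ and $j=p-\lambda_1$. Then $j\equiv c\pmod2$ and $2a\ge2\lambda_1+c-3$. By (4.1.1), some section $\nabla(\mu)$ of $\Lambda^jV'\otimes\Lambda^cV'$ satisfies $\operatorname{Ext}^{b-j}_{G'}(V'^{(1)},\nabla(\mu))\ne0$.

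Suppose $\mu=0$, so that $c=j$. A carry of $0$ with nonzero weight has degree at least $p$, by (2.4.1). Also $V'$ does not occur in $S^i(\mathfrak g'^*)$ for $2i<d-1$, by Lemma 4.3.1. So $b-j\ge p-1$, and $2a+b\ge3p-4\ge 4p-5-d$.

Suppose $\mu\ne0$. Then $\mu_1\le2$. By (4.3.1) for $G'$, we have $b-j\ge p-2$, and the even label of $\mu$ has at most $d+1-p$ rows. Pieri's rule gives $j-c\le d+1-p$, and parity improves this to $j-c\le d-p$. Hence $2a+b\ge4p-5-d$. ∎

**Proposition 4.3.4.** *In type $B_n$ with $p<2n$, one has $D_G(s)\ge s\sigma+4-p$.*

*Proof.* Put $\kappa=\max(0,2p-3-d)$, so that $\kappa\le p-3\le d-3$. On $\mathbb Z\Phi$ define $\phi(\omega_1)=1-\kappa$, and $\phi(\nu)=\|\nu\|$ if $\|\nu\|\in\{0,2\}$. For $\|\nu\|\ge3$ put
$$\phi(\nu)=\max(\|\nu\|+p-3,\ \nu_1+p-2)-\kappa.$$
It suffices to verify the hypothesis of Lemma 2.4.1 with $\tau=\sigma$. For carries of $0$ it follows from (2.4.2).

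Fix $\lambda\ne0$, and write $\hat\phi(\lambda)=\phi(\zeta)+2a$, where $\nabla(\lambda)$ is a section of $S^a\otimes\nabla(\zeta)$. Then $\hat\phi(\lambda)\ge\|\lambda\|-\kappa$, and $\hat\phi(\lambda)\ge\|\lambda\|$ if $\zeta\ne\omega_1$. We prove that every carry $(\nu,b)$ of $\lambda$ satisfies $\hat\phi(\lambda)+b\ge\sigma+\phi(\nu)$, with the stronger bound $\sigma+2$ when $\nu=0$.

If $\|\nu\|\ge3$, use Lemma 4.3.2, or the bound $b+\lambda_1\ge p\nu_1$ when $\nu$ has one row.

If $\nu=(2)$, then $b+\lambda_1\ge2p$, which suffices unless $\zeta=\omega_1$. In that case $\hat\phi(\lambda)\ge2\lambda_1-1-\kappa$. Only $d$ roots have positive first coordinate, so $\lambda_1\ge2p-d$. Hence $\lambda_1\ge\kappa$, and the claim follows.

Now take a counterexample with $b$ minimal, so that $\nu\in\{0,\omega_1,\theta\}$. Suppose it is not a section of $\Psi\nabla(\lambda)$. Lemma 2.3.2 gives an earlier carry $(\nu',b')$, which satisfies the claim. This contradicts the choice of $(\nu,b)$ unless $\nu'=\omega_1\ne\nu$. In that case Lemma 4.3.1 gives $b-b'\ge d-2\ge\kappa+1$, again a contradiction. So the counterexample is a section of $\Psi\nabla(\lambda)$, and $\nu\ne0$.

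If $\nu=\theta$, then (2.4.3) gives the claim when $\zeta\ne\omega_1$ or $\kappa=0$, and Lemma 4.3.3 gives it otherwise.

If $\nu=\omega_1$, we need $\hat\phi(\lambda)+b\ge2p-2-\kappa$. For $\zeta=\omega_1$ this is (4.3.2). For $\|\zeta\|$ even, (4.3.1) and Lemma 4.3.1 give $\hat\phi(\lambda)+b\ge p+d-b\ge d+1$, which suffices. For $\|\zeta\|\ge3$ odd, use $2a+b\ge p-\zeta_1$. ∎

## 5. Primes larger than the Coxeter number

**5.1.** In this section $p>h$, all weights lie in $\mathbb Z\Phi$, and $V=\nabla(\alpha_0)$. For dominant $\nu$ put $A^a_\nu=\operatorname{ind}_B^G(S^a(\mathfrak u^*)\otimes\nu)$.

By [AJ] and [KLT], these modules have good filtrations and the higher derived inductions vanish. A dominant weight linked to $0$ is uniquely $p\nu+w\cdot0$ with $\nu$ dominant. The cohomology of $\Psi\nabla(p\nu+w\cdot0)$ consists of the modules $A^a_\nu$ in degrees $2a+\ell(w)$. The pair $(\nu,\ell(w))$ satisfies (2.4.1)–(2.4.4).

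The smallest nonzero dominant weight linked to $0$ is
$$\lambda_0=p\alpha_0+s_{\alpha_0}\cdot0=(p-h+1)\alpha_0,\qquad\text{where }\ \ell_0:=\ell(s_{\alpha_0})=2h-2-d.$$
There is an exact sequence $0\to k\to T(\lambda_0)\to\nabla(\lambda_0)\to0$. The least generalized exponent of $V$, that is, the least $a$ for which $V$ occurs in $S^a$, is $(d+1)/2$.

Let $\pi Y$ be the cone of $R\Gamma(G,Y)\to Y$. Put $F^a_\nu=\pi(S^a\otimes\nabla(\nu))$, which is the quotient of $S^a\otimes\nabla(\nu)$ by its invariants.

**Lemma 5.1.1.** *For $(\nu,a)\ne(0,0)$ there is a map $F^a_\nu[-2a]\to A^a_\nu[-2a]$ whose cone is built from complexes $F^{a'}_\mu[-2a'-c]$ with $a'<a$, $\mu\le\nu$ and $c\ge0$. If $\nu=\alpha_0$ and $\mu=0$, then $c\ge d$.*

*Proof.* Put $K_j=R\operatorname{ind}_B^G(\Lambda^j(\mathfrak g/\mathfrak u)^*\otimes\nu)$. The Koszul resolution of $S(\mathfrak u^*)$ filters $\bigoplus_aA^a_\nu[-2a]$ as in Lemma 2.3.2, with $K=\bigoplus_j K_j[-j]$, compatibly with the grading by $a$.

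If $\gamma$ is a weight of $\Lambda^j(\mathfrak g/\mathfrak u)^*$, then $\gamma+\rho$ is a weight of $\nabla(\rho)$. By strong linkage, the sections of $K$ therefore have weight $\mu\le\nu$. For $\nu=\alpha_0$, apply Lemma 2.3.2 to a section of weight $0$ and least degree. Its degree is at least $2\cdot\frac{d+1}2-1=d$. Finally apply $\pi$, which fixes $A_\nu^a$. ∎

**5.2. The basic inequality.** Outside type $G_2$, let $N$ be the gauge given on dominant weights by
$$|\lambda|\ \ (ADE),\qquad\max(2\lambda_1,\|\lambda\|)\ \ (B_n),\qquad\|\lambda\|\ \ (C_n),\qquad\langle\lambda,\alpha_0^\vee\rangle\ \ (F_4),$$
and put $\phi(\nu)=N(\nu)$ for $\nu\ne\alpha_0$. In type $G_2$ put $\phi(0)=0$, $\phi(\theta)=2$, and $\phi(\nu)=2|\nu|+1$ for $\nu\ne0,\alpha_0,\theta$. In all types put $\phi(\alpha_0)=3-d$. Then $\phi$ is order preserving on nonzero dominant weights.

Call a module *acyclic* if $\Psi$ kills it.

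**Proposition 5.2.1.** *The module $F^a_\nu$ is the direct sum of an acyclic module and a module $Z$ with a good filtration, whose sections $\nabla(p\nu'+w\cdot0)$ satisfy*
$$\phi(\nu)+2a+\ell(w)\ge\sigma+\phi(\nu').\tag{5.2.1}$$
*For $\nu=0$ and for $\nu=\alpha_0$, there is an $a$ for which $Z$ has a section $\nabla(\lambda_0)$ giving equality.*

The proof occupies Sections 5.3–5.5 and uses three tools.

*(i) Translation.* Unless stated otherwise, $Z$ is the principal block component of $F^a_\nu$. If $\nu=\alpha_0$, we first discard the part of $S^a$ that is not linked to $\alpha_0$, since its tensor product with $V$ is acyclic.

A section $\nabla(p\nu'+w\cdot0)$ then comes from a section $\nabla(\mu)$ of $S^a$ with $\mu=p\nu'+w\cdot\gamma$, where $\gamma$ is a weight of $V$ linked to $\alpha_0$. All coroots pair with $\gamma+\rho$ to at most $h+1\le p$. So $\gamma+\rho\in W(\alpha_0+\rho)$, and comparing lengths gives $\gamma=\alpha_0$. Thus $\mu=p\nu'+w\cdot\alpha_0$.

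*(ii) Tilting modules.* The module $T(p\nu'+w\cdot0)$ is acyclic unless $w$ is the longest element making this weight dominant (cf. [AH, §8]). Indeed, otherwise it is a translate from a wall of the dominant Weyl chamber [Jan, II.E.11], and translation to such a wall kills Frobenius twists [Jan, II.7.15].

Suppose that $S^a\otimes\nabla(\nu)$ is tilting, as it is when $a<p$ and $\nabla(\nu)$ is simple. If $0$ and $\lambda_0$ are the only weights with $w$ longest among its sections, we may therefore take $Z$ to be a sum of copies of $\nabla(\lambda_0)$.

*(iii) Slices.* Work in characteristic zero. Let $\beta$ be a dominant root, other than $\alpha_0$ in type $G_2$, and grade $\mathfrak g=\bigoplus_{|j|\le2}\mathfrak g_j$ by $\beta^\vee$. Let $L$ be the Levi subgroup and $L_\beta$ the centralizer of the $\mathfrak{sl}_2$ of $\beta$. Let $R$ be the symmetric algebra on $\mathfrak l_\beta\oplus\mathfrak g_1\oplus\mathfrak g_2$, with these summands in degrees $2,3,4$. Put
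$$e=2a-\langle\mu,\beta^\vee\rangle.$$
The multiplicity of $\nabla(\mu)$ in $S^a$ is at most the dimension of the space of $L_\beta$-maps from the simple $L$-module of highest weight $\mu$ to $R_e$. To see this, restrict covariants to the Slodowy slice at a root vector for $-\beta$. Its coordinate ring with the Kazhdan grading is $R$, and its translates under the parabolic subgroup are dense in $\mathfrak g$ by [GG, Lemma 2.1].

For $\mu=p\beta+w\cdot\alpha_0$ we have
$$2a+\ell(w)=2p+\langle w\alpha_0,\beta^\vee\rangle+e-d_w,\tag{5.2.2}$$
where $d_w$ counts the roots $\gamma$ of $\mathfrak g_2$ with $w^{-1}\gamma<0$. So for $(\nu,\nu')=(\alpha_0,\theta)$, the inequality (5.2.1) follows from $e\ge d-2$.

**5.3. Simply laced and classical types.** The first part of this subsection also covers $F_4$. Let $\lambda=p\nu'+w\cdot0\ne0$. If $\nu'$ is a root, (2.4.1) with $\eta=\nu'^\vee$ gives $N(\lambda)+\ell(w)\ge\sigma+\phi(\nu')$. If $\nu'$ is not a root, the stronger bound
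$$N(\lambda)+\ell(w)\ge\sigma+\phi(\nu')+d-1$$
holds, for the following reasons.

- In simply laced types it is (2.4.3).
- In type $F_4$, and in type $B_n$ when $N(\nu')=2\nu'_1$, use (2.4.1) with $\eta=\alpha_0^\vee$.
- In the remaining cases of type $B_n$, use Lemma 4.3.2 and $p\ge d+2$.
- In type $C_n$, (2.4.1) gives the lower bound $\|\nu'\|(p-\frac{n+1}2)$, where $\|\nu'\|\ge4$ and $p>2n$.

Since $N(\lambda)\le N(\nu)+2a$, this proves (5.2.1) unless $d>1$, $\nu=\alpha_0$ and $\nu'$ is a root.

*Type $C_n$.* Here $\rho+\alpha_0=(n+1,n,n-2,\dots,1)$. For $\nu'=\theta$, the case $e=0$ would force $w(\rho+\alpha_0)$ to end in $(n-1,\dots,1)$, which is impossible.

For $\nu'=\alpha_0$, a failure of (5.2.1) requires $e=0$ and $\langle w\alpha_0,\alpha_0^\vee\rangle<0$, by (5.2.2). The first condition says that $\mu$ has at most two rows, both of even length. The second then gives $\mu=(p-2n)\alpha_0$, whose rows are odd.

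*Type $B_n$.* The case $\nu'=\alpha_0$ is (4.3.2). For $\nu'=\theta$, let $x>y$ be the first two coordinates of $w(\rho+\alpha_0)$, where $\rho+\alpha_0=(n+\frac12,n-\frac32,\dots,\frac12)$. Then
$$\mu_1-\mu_2=x-y-1,\qquad\|\mu''\|=2n-1-|x|-|y|.$$
Lemma 4.3.1 gives $e\ge\|\tilde\mu''\|+\mu_1-\mu_2$ for the even label $\tilde\mu$. If $xy<0$, then $\tilde\mu=\mu$. If $xy>0$, then $\tilde\mu\ne\mu$ and $\mu''$ has $n-\frac32-\min(|x|,|y|)$ rows. In both cases we get $e\ge2n-2=d-1$.

*Equality.* Let $v\in V$ be a highest weight vector. If $d>1$, the covariant $c_2(x)=(v,x^2v)$ has degree $2$ and weight $2\alpha_0$. Powers of $c_2$, or of a highest root vector if $d=1$, show that $\nabla(\lambda_0)$ occurs in $S^{p-h+1}$. This gives equality for $\nu=0$.

Multiplying such powers by the covariant of weight $\alpha_0$ and degree $(d+1)/2$ shows that $\mu_0=(p-h)\alpha_0$ occurs in $S^{a_0}$, where $2a_0+\ell_0=\sigma$. Since $\mu_0$ is linked to $\alpha_0$ and $\lambda_0=\mu_0+\alpha_0$, this gives equality for $\nu=\alpha_0$, except in type $F_4$.

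**5.4. Type $F_4$.** Let $\nu=\alpha_0$ and $\nu'=\theta$. We need $e\ge5$. The $Sp_6$-constituents of $R_e$ for $e\le4$ have highest weights
$$\xi=0,\ (2),\ (1,1,1),\ (4),\ (2,2),\ (1,1).$$
Use coordinates with $\theta=(2,0,0,0)$ and $\rho+\alpha_0=(9,4,2,1)$. Then $w(\rho+\alpha_0)=(x,\xi+(3,2,1))$ with $x\in\mathbb Z$. Comparing lengths gives $x^2=88,72,73,48,60,76$ respectively, which is impossible.

Now let $\nu'=\alpha_0$, and use coordinates with $\alpha_0=(1,0,0,0)$. Write $\mu=(\mu_1,\xi)$, where $\xi$ is a weight of $Spin_7$. Then $2w(\rho+\alpha_0)=(z,2\xi+(5,3,1))$ is a signed permutation of
$$(13,5,3,1),\qquad(11,7,5,3)\qquad\text{or}\qquad(10,8,6,2),$$
and $2a=2p+z-11+e$. Put $t=\langle w\alpha_0,\alpha_0^\vee\rangle$. If $z>0$, then $t\ge0$ and $d_w\le3$, so (5.2.1) holds.

Let $z<0$, with $|z|$ the $i$th smallest entry. Then $d_w=i+3$, so failure of (5.2.1) means $e<i-t$. For the first quadruple, $t=-2$ if $z=-13$ and $t=0$ otherwise. For the other two, $t=-1$.

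By branching from $Spin_7$ to $Spin_6$, the values $e=0,2,3$ force $\xi_2=0,1,\frac12$ respectively. The third quadruple has $e$ odd and $\xi_2\ge\frac32$, so it is excluded. The other two leave
$$(\xi,e)=(0,0),\ (0,4),\ ((4,0,0),0),\ ((3,1,1),2),\ ((1,1,1),2),\ ((1,1,1),4).$$

Let $-1\in O_7$ act on $\mathfrak g$ by the scalar $-1$. Then $\xi$ acquires the $O_7$-label whose size is congruent to $a$ modulo $2$, and the slice is stable under $O_6$. As $O_6$-modules,
$$R_0=[0],\qquad R_2=[1^4],\qquad R_4=[2,2]+[2]+[1^4]+[1]+2[0].$$
In the first five cases $a$ is odd, so the labels are $(1^7),(1^7),(4,1^5),(3,1,1),(1^3)$. Restriction to $O_6$ removes a horizontal strip, so none of these cases occurs. In the last case $a=a_0=p-9$ and $\mu=\mu^*:=(p-11,1,1,1)$, with multiplicity at most one.

For $a=p-9$ we use (ii) instead of (i). A weight $\lambda=p\nu'+w\cdot0$ with $|\nu'|\ge2$ has $|\lambda|\ge2p-16>2a+1$. So we may take $Z=\nabla(\lambda_0)^{\oplus n}$, and (5.2.1) holds.

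It remains to show that $n>0$. Computing the Euler characteristic of $R\!\operatorname{Hom}_G(V^{(1)},F^{a}_{\alpha_0})$ by (i) and by (ii) shows that $n$ is the multiplicity of $\mu_0$ in $S^{p-9}$ minus that of $\mu^*$. If $p=13$, then $\mu^*$ is not dominant and we are done.

For $p\ge17$, let $c_4$ be the covariant of degree $4$ and weight $\alpha_0$. Put $c_6(x)=\det(x^2v)$, where $\det$ is the invariant cubic form on $V$. For generic $x\in\mathfrak g_{-1}$ we have $c_2(x)=0$, while $x^2v$ is a nonzero multiple of the $Spin_7$-fixed vector $\operatorname{diag}(2,-1,-1)$ in the Albert algebra. So $c_2\nmid c_6$. Hence $c_4c_2^{(p-13)/2}$ and $c_6c_2^{(p-15)/2}$ are independent covariants of weight $\mu_0$, and $n\ge1$.

**5.5. Type $G_2$.** Write $(x,y)=x\omega_1+y\omega_2$ and $u(x,y)=x+y$.

Every section of $S^a$ has $u(\mu)\le a$. Indeed, $2u(\mu)=\langle\mu,\alpha_0^\vee\rangle-\langle\mu,\alpha_2^\vee\rangle$. Grade $\mathfrak g$ by $\alpha_0^\vee$. The symmetric powers of $\mathfrak g_3$ are irreducible for the $SL_2$ of $\alpha_2$, so by the Clebsch–Gordan rule each of the $a$ factors contributes at most $2$.

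Since $u$ is the coroot of a long root, the sections of $F^a_\nu$ have $u(\lambda)\le a+|\nu|$. The values of $u$ on the positive roots are $2,1,1,1,0,-1$. Together with (2.4.3), this gives
$$2a+\ell(w)\ge2pu(\nu')-6-2|\nu|,\qquad2a+\ell(w)\ge p|\nu'|-1-|\nu|.$$
The second bound proves (5.2.1) when $|\nu'|\ge4$, and when $\nu'=\theta$ and $\nu\ne\omega_1$. The first proves it for non-roots $\nu'$ with $|\nu'|\le3$, and when $\nu'=\omega_1$ and $\nu\ne0,\omega_1,\theta$.

For $(\nu,\nu')=(\omega_1,\theta)$ we need $e\ge3$. If $e\le2$, then $\langle\mu,\alpha_1^\vee\rangle\in\{0,2\}$ by (iii). But $\langle w(\rho+\omega_1),\alpha_1^\vee\rangle\in\{2,5,7\}$, a contradiction.

There remains $\nu'=\omega_1$ with $\nu=0,\omega_1,\theta$. Put $a_\nu=p-5,\ p-4,\ p-6$ respectively. Then (5.2.1) reads $2a+\ell(w)\ge2a_\nu+5$. For $a\ge a_\nu+2$ it can fail only if $w=1$ and $a=a_\nu+2$, and then $u(\lambda)=p>a+|\nu|$.

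For $a\le a_\nu+1$ we use (ii). The bounds on $u(\lambda)$ and $|\lambda|$ leave only one weight to exclude, namely $(0,p-3)$ when $\nu=\omega_1$ and $a=p-3$. It would have to come from a section $(1,p-3)$, $(2,p-4)$ or $(1,p-4)$ of $S^{p-3}$. The first two have $u>a$, and the third has $e=1$. So $Z=\nabla(\lambda_0)^{\oplus n_a(\nu)}$, and we must show that $n_a(\nu)$ is first nonzero at $a=a_\nu$.

Let $\chi$ be the pairing of characters with the orbit sum of $p\omega_1$. It vanishes on $k$ and on acyclic modules, and equals $-1$ on $\nabla(\lambda_0)$. Put $E_\nu=\sum_a\chi(A^a_\nu)t^a$.

By Lemma 5.1.1, $\operatorname{ch}A^a_\nu-\operatorname{ch}F^a_\nu$ is a combination of the characters of the $F^{a'}_\mu$ with $a'<a$ and $\mu\le\nu$. For $(\nu,\mu)=(\omega_1,0)$ only $a'\le a-2$ is needed, because $A^1_{\omega_1}$ and $S^1\otimes V$ have no trivial section. Treating $\nu=0,\omega_1,\theta$ in turn, it therefore suffices to show that $E_\nu$ has lowest term $-t^{a_\nu}$.

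By Weyl's formula, $E_\nu$ is the sum over short roots $\beta$ of the coefficient of $e^{p\beta-\nu}$ in $\prod_{\gamma>0}(1-e^\gamma)/(1-te^\gamma)$. Only positive $\beta$ contribute. For each of them, set $x=e^\beta$ and take the constant term in the remaining variable. This is a sum of at most three residues at simple poles. Put
$$f_0=\frac{1-x}{1-tx},\qquad f_1=\frac{(1-tx^2)(1-x/t)}{(1-t^2x^2)(1-t^3x)},\qquad f_2=\frac{(1-tx^2)(1-tx^3)}{(1-t^2x^2)(1-t^3x^3)},\qquad f_3=\frac{(1-x)f_2}{1-t^2x}.$$
Then $E_0$, $E_{\omega_1}$ and $E_\theta$ are the coefficients of $x^p$ in
$$\begin{aligned}&(1+t^{-1}+t^{-2})f_0+(1-t^{-1})(f_1+t^{-1}f_2+f_3),\\&xt^{-2}f_0+x(1-t^{-1})(f_1+t^{-1}f_2+txf_3),\\&x^2(1-t^{-1})(tf_1+xf_2+txf_3).\end{aligned}$$
Expand in partial fractions. Since $p$ is prime to $6$, the poles with $(tx)^6=1$ contribute, respectively,
$$-t^{p-5}(1-t^2+t^4-t^5),\qquad-t^{p-4}(1-t),\qquad-t^{p-6}(1-t)(1-t^2).$$
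The poles $x=t^{-2}$ and $x=t^{-3}$ contribute $O(t^{2p-6})$, $O(t^{2p-9})$ and $O(t^{2p-11})$ respectively. These are of higher order because $p\ge7$. This completes the proof of Proposition 5.2.1. ∎

**5.6. The exact range.**

**Theorem 5.6.1.** *If $p>h$ and $s\ge1$, then $D_G(s)=s\sigma+3-d$.*

*Proof.* Let $\mathcal B(c)$ be the class of complexes built from shifts of acyclic modules and from the complexes $\nabla(p\nu+w\cdot0)[-m]$ with $\nu\ne0$ and $m+\ell(w)\ge c+\phi(\nu)$. By Lemma 5.1.1 and Proposition 5.2.1,
$$A^a_\nu[-2a]\in\mathcal B(\sigma-\phi(\nu))\qquad\text{for }(\nu,a)\ne(0,0).$$
Hence $C_0\in\mathcal B(\sigma)$ and $\Psi\mathcal B(c)\subset\mathcal B(c+\sigma)$. If $Y\in\mathcal B(c)$, then $\Psi Y$ has no cohomology below degree $c+3-d$. Taking $Y=C_{s-1}$ gives the lower bound.

Call $Y\in\mathcal B(c)$ *tight* if there is a map $\nabla(\lambda_0)[-m]\to Y$ with cone in $\mathcal B(c)$ and $m+\ell_0=c+3-d$. Then $\Psi Y$ has nonzero cohomology in degree $c+3-d$.

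For $\nu=0$ and $\nu=\alpha_0$, Proposition 5.2.1 gives an $a$ for which $F^a_\nu[-2a]$ is tight, because $\lambda_0$ is minimal. By Lemma 5.1.1, $A^a_\nu[-2a]$ is tight as well.

The presentation of $\nabla(\lambda_0)$ by $T(\lambda_0)$ and $k$ shows that $\operatorname{Ext}^i_G(\nabla(\lambda_0),A^{a'}_\nu)=0$ for $i\ge2$. So a map from $\nabla(\lambda_0)$ to a cohomology module of $C_0$ or of $\Psi\nabla(\lambda_0)$ lifts to the complex itself. It follows that $C_0$ is tight. It also follows that, for tight $Y$, the complex $\Psi\nabla(\lambda_0)[-m]$ is tight in $\mathcal B(c+\sigma)$, and hence so is $\Psi Y$. By induction every $C_{s-1}$ is tight. ∎

## 6. Rational stability

**6.1.** We can now state the main theorem.

**Theorem 6.1.1.** *Let $p$ be odd and $s\ge1$.*

*(a) Assume that $p>h$ if $G$ has type $F_4$ or $G_2$. Then $H^m(G,M^{(s)})\to H^m_{\rm gen}(G,M)$ is an isomorphism for every finite-dimensional $M$ whenever*
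$$m\le s(2p-3)-p+2.$$
*For $G=SL_p$ it fails to be one in the next degree, for some $M$.*

*(b) If $p>h$, then $D_G(s)=s(2p-3)+3-d$.*

*(c) In the cases excluded from (a), $D_G(s)\ge s(p-1)+1$. Equality holds for $G_2$ with $p=3$.*

*Proof.* Part (b) is Theorem 5.6.1. The lower bound for $D_G(s)$ in (a) follows from (b) when $p>h$, since then $d\le p$. Otherwise it follows from Propositions 3.2.1, 4.2.1 and 4.3.4. The bound increases with $s$, so all later maps (1.1.1) are bijective too. The inequality in (c) is Proposition 3.3.1. The two sharpness claims are proved below. ∎

**6.2. Examples.** Suppose that a map $\nabla(\lambda)[-m]\to Y$ is nonzero on $\operatorname{Ext}^m_G(\Delta(\lambda),-)$. Then the sections of its cone are among those of $Y$, so the estimates of Section 3 apply to the cone. Such a map exists for every section of minimal weight. There is also such a map $\nabla(\theta)[-2]\to C_0$, because $H^1(\mathfrak g,k)=0$ and $\mathfrak g^*=\nabla(\theta)$ embeds in $H^2(G_1,k)^{(-1)}$ [Jan, I.9.19].

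**Example 6.2.1.** Let $G=SL_p$. Apply (2.2.1) with $\lambda=\theta$ and with $\nu=\theta$ or $\omega_1$. Only $\beta=\nu$ occurs, and $\theta-p\nu=w\cdot0$ with $\ell(w)=2p-3$ or $p-2$ respectively. By [Jan, II.5.5], $\Psi\nabla(\theta)$ has the sections $\nabla(\theta)[-\sigma]$ and $\nabla(\omega_1)[2-p]$.

Suppose that $\nabla(\theta)[-(s-1)\sigma-2]$ is a section of $C_{s-1}$, and let $Y$ be the cone of the corresponding map. By the proof of Proposition 3.2.1, $\Psi Y$ has no section below degree $(s-1)\sigma+p$, and no section of weight $\theta$ below degree $s\sigma+2$. So both sections of $\Psi\nabla(\theta)$ survive in $C_s$, in degrees $s\sigma+2$ and $(s-1)\sigma+p$. By induction, $D_{SL_p}(s)=s(2p-3)-p+3$.

**Example 6.2.2.** Let $G=G_2$ and $p=3$. Start from $\nabla(\theta)[-2]\to C_0$, and argue in the same way using (3.3.1) and Proposition 3.3.1. This shows that $\nabla(\omega_1)[-2s-1]$ is a section of $C_s$ for $s\ge1$. Hence $D_G(s)=2s+1$, which is less than the uniform value $3s$ once $s\ge2$.

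## 7. Generic cohomology

**7.1.** We pass to finite groups by the induction method of [BNP1] and [BNP3].

**Theorem 7.1.1.** *Let $H=G$ and $\epsilon=1$, or let $H$ be the adjoint group of a simply laced $G$ and $\epsilon=2$. Put $\tau=\epsilon(p-1)-1$ and $q=p^r$. Let $M$ be a finite-dimensional $H$-module, and suppose that*
$$m<(r-f)\tau+\epsilon-\Big\lfloor\frac{b(M)+\epsilon}{p^f}\Big\rfloor\tag{7.1.1}$$
*for some integer $f$ with $0\le f\le r$. Then $H^m_{\rm gen}(H,M)\cong H^m(H(\mathbb F_q),M)$. If moreover $p>h$ in types $F_4$ and $G_2$, then*
$$\operatorname{res}:H^m(H,M^{(s)})\longrightarrow H^m(H(\mathbb F_q),M^{(s)})$$
*is an isomorphism for all $s\ge(m+p-2)/(2p-3)$.*

*Proof.* Let $X'$ be the character lattice of $H$, and put $s_0=r-f$. The module $(\operatorname{ind}_{H(\mathbb F_q)}^Hk)/k$ has a filtration with factors $\nabla(\lambda)\otimes(\Delta(\lambda)^*)^{(r)}$, where $0\ne\lambda\in X'$ is dominant [BNP1, Proposition 2.4.1]. The proof there, by the Lang map, applies to adjoint groups as well. So restriction on $M^{(s_0)}$ is bijective in the range (7.1.1) provided that, in this range,
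$$\operatorname{Ext}^m_G(\Delta(\lambda)^{(r)},M^{(s_0)}\otimes\nabla(\lambda))=\operatorname{Ext}^m_G\big(\Delta(\lambda),\Psi^f(M\otimes\Psi^{s_0}\nabla(\lambda))\big)=0.$$

Suppose that this group is nonzero. Then $m=m_1+m_2$, where $\nabla(\mu)[-m_1]$ is a section of $\Psi^{s_0}\nabla(\lambda)$ with $0\ne\mu\in X'$, and $\nabla(\lambda)[-m_2]$ is a section of $\Psi^f(M\otimes\nabla(\mu))$. Proposition 3.1.1 gives $m_1\ge s_0\tau+|\mu|-|\lambda|$.

By (2.4.2), every section $\nabla(\zeta')[-i]$ of $\Psi\nabla(\zeta)$ has $|\zeta'|\le|\zeta|/p+i$. Iterating gives $m_2\ge|\lambda|-\lfloor(|\mu|+b(M))/p^f\rfloor$. Hence
$$m\ge s_0\tau+|\mu|-\Big\lfloor\frac{|\mu|+b(M)}{p^f}\Big\rfloor.$$
The right side is nondecreasing in $|\mu|$, and $|\mu|\ge\epsilon$. This contradicts (7.1.1).

Since $m<s_0\tau+\epsilon$, Proposition 3.1.1 shows that $H^m(H,M^{(s_0)})$ is already generic. The last claim follows from Theorem 6.1.1, because restriction commutes with the Frobenius morphism, which is an automorphism of $H(\mathbb F_q)$. ∎

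**7.2. Comparison with the bounds in [BNP3].** Write $b=b(M)$. The table lists the degrees $m$ covered by a given $s$ or $r$. In the last two rows of the right-hand column, $f$ may be chosen freely.

| | [BNP3, Theorem 8.1.1] | Theorems 6.1.1 and 7.1.1 |
|---|---|---|
| twists | $m\le s(p-2)$ | $m\le s(2p-3)-p+2$ |
| field | $m<(r-\lceil\log_p(b+1)\rceil)(p-2)$ | $m<(r-f)(p-2)+1-\lfloor(b+1)/p^f\rfloor$ |
| field, adjoint simply laced | not treated separately | $m<(r-f)(2p-3)+2-\lfloor(b+2)/p^f\rfloor$ |

Taking $f=\lceil\log_p(b+1)\rceil$ shows that the field range in the right-hand column contains the earlier one.

The uniform range for twists cannot be enlarged for any $p$ or $s\ge1$. For the field, the coefficients of $r$ are optimal. Indeed, for $M=k$ and $f=0$ the range is $m<r\tau$, and $H^{r\tau}(H(\mathbb F_q),k)\ne0$ both for $H=SL_2$ [BNP3, §7.2] and for adjoint simply laced $H$ with $p\ge h$ [Spr]. We do not claim that the dependence on $b$ is optimal, nor do we determine $D_G(s)$ for every individual group with $p\le h$.
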